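\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title[An elementary approach to CH manifolds]{An elementary approach to three functional properties of Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marini and Veronelli showed that a Cartan-Hadamard manifold whose Ricci curvature is pinched between suitable negative multiples of powers of the distance has three properties: test functions are dense in $W^{2,p}$, the $L^2$-Calder\'on-Zygmund inequality holds, and $L^p$ solutions of $(-\Delta+1)u\ge0$ are non-negative for $2\le p<\infty$. We give a short proof of this theorem. The first two properties follow from a single Hardy inequality, obtained from the divergence theorem. The third follows from ordinary mollification and one integration by parts, with no elliptic regularity or potential theory.
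\end{abstract}
\maketitle

\section{Introduction}

Several basic facts of Euclidean analysis survive on complete manifolds of bounded geometry, but become delicate when the curvature is unbounded. This note concerns three of them.

\subsection*{A}
Let $W^{2,p}(M)$ be the space of functions $f$ such that $f$ and its distributional derivatives $\nabla f$, $\nabla^2f$ are in $L^p$, and let $W^{2,p}_0(M)$ be the closure of $C_0^\infty(M)$ in it. The two spaces agree under suitable restrictions on the growth of the geometry, \cite{IRV}, but not on every complete manifold, \cite{V}.

\subsection*{B}
The $L^2$-Calder\'on-Zygmund inequality is the estimate
\begin{equation}\label{eq:CZ}
\|\nabla^2\varphi\|_2\le C\left(\|\Delta\varphi\|_2+\|\varphi\|_2\right)\qquad\forall\varphi\in C_0^\infty(M).
\end{equation}
It follows from Bochner's formula if $\Ric$ is bounded below, and it can fail otherwise, \cite{GP}.

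\subsection*{C}
One calls $M$ \emph{$L^p$-positivity preserving} if every $u\in L^p(M)$ with $(-\Delta+1)u\ge0$ in the sense of distributions is non-negative, \cite{G}. For $p=2$, T. Kato proved this on $\R^n$, \cite{K}, and M. Braverman, O. Milatovic and M. Shubin conjectured it on all complete manifolds, \cite{BMS}. This BMS conjecture was settled, for all $p\in(1,\infty)$, by S. Pigola, D. Valtorta and G. Veronelli, \cite{PV,PVV}. See \cite{GPSV} for non-smooth spaces and \cite{BLV} for a recent account.

\medskip

Let now $(M,g)$ be a Cartan-Hadamard manifold, that is, complete and simply connected with non-positive sectional curvature. Let $r$ be the distance from a point $o$, and suppose that
\begin{equation}\label{eq:pinch}
-b\,r^\beta\le\Ric\le-a\,r^\alpha\qquad\text{outside a compact set.}
\end{equation}
Our purpose is to give a short proof of the main theorem of L. Marini and G. Veronelli, \cite{MV}.

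\begin{maintheorem}\label{thm:main}
Let $M$ be a Cartan-Hadamard manifold on which \eqref{eq:pinch} holds with $a,b>0$ and $\alpha\ge0$.
\begin{itemize}
\item[(a)] For $\beta=2\alpha+2$, we have $W^{2,p}_0(M)=W^{2,p}(M)$ whenever $1<p<\infty$.
\item[(b)] For $\beta=\alpha$, inequality \eqref{eq:CZ} holds.
\item[(c)] For $\beta=\alpha+2$, $M$ is $L^p$-positivity preserving whenever $2\le p<\infty$.
\end{itemize}
In \textup{(a)} and \textup{(c)} it is enough to assume \eqref{eq:pinch} for $\Ric(\nabla r,\nabla r)$.
\end{maintheorem}

\begin{remark}
The same proofs give slightly more. Part (a) holds for $p=1$, a case left open in \cite{MV}. In (b) the term $\|\varphi\|_2$ can be dropped. In (c) condition \eqref{eq:pinch} is not used, and a partition of unity then yields the full BMS conjecture (Remark \ref{rmk:BMS}). We do not treat positivity preservation for $p<2$ or $p=\infty$, which is not part of Theorem \ref{thm:main}.
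\end{remark}

Let us compare the arguments with the earlier ones. For (a) we keep the scheme of \cite{MV}: a Hardy inequality, applied twice, compensates for the growth of the Hessian of radial cut-offs. There, the Hardy inequalities form a family with logarithmic weights, valid outside a compact set. They are derived from the $p$-Green function of a model manifold, whose asymptotics come from Bessel functions. We need only
\begin{equation*}
\|wf\|_p\le C\|\nabla f\|_p,\qquad w=(1+r)^{\alpha/2},
\end{equation*}
which holds on all of $M$ and follows from the pointwise bound $\Delta r\ge cw$.

For (b), the proof in \cite{MV} deforms the metric conformally to obtain a weighted Calder\'on-Zygmund inequality with a small parameter. Here the curvature term in Bochner's formula is bounded directly, by one integration by parts.

For (c), the proof in \cite{MV} solves a dual equation by exhaustion, and then uses the gradient estimates of \cite{CD}, a density theorem for the graph norm of $\Delta$, and the Hardy inequality. The proof in \cite{PV,PVV} first approximates a distributional subsolution monotonically by smooth subsolutions, by means of potential theory or local Green functions. From this it derives a Brezis-Kato inequality, a regularity theorem and a Liouville theorem. Our observation is that for $p\ge2$ the approximations need not be subsolutions. Convolution in coordinates gives a subsolution up to an error $\Div X_\ep$, where $X_\ep\to0$ in $L^p_{\rm loc}$ by Friedrichs' commutator lemma. The usual Caccioppoli computation absorbs such an error and gives the conclusion at once.

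Section \ref{sec:est} contains the estimates on the distance function and Section \ref{sec:hardy} the Hardy inequality. Parts (a), (b) and (c) are proved in Sections \ref{sec:density}, \ref{sec:CZ} and \ref{sec:pp}. No result of \cite{MV,PV,PVV} is used.

\begin{notation}
The dimension of $M$ is $n\ge2$, $B_R$ is the ball of radius $R$ about $o$, $\Delta=\Div\nabla$ and $\Ric_o=\Ric(\nabla r,\nabla r)$. A prime denotes the derivative along unit speed geodesics issuing from $o$. Integrals over $M$ and the norms $\|\cdot\|_p$ refer to the Riemannian measure. The letter $C$ stands for positive constants independent of $R$, $\ep$ and the function being estimated. The weight $w=(1+r)^{\alpha/2}$ is locally Lipschitz and satisfies
\begin{equation}\label{eq:w}
w\ge1,\qquad |\nabla w|=w'\le\tfrac\alpha2\,w .
\end{equation}
\end{notation}

\section{Estimates for the distance function}\label{sec:est}

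We recall the textbook facts that we need; see for instance \cite[Chapter 2]{PRS}. On a Cartan-Hadamard manifold $\exp_o$ is a diffeomorphism. On $M\setminus\{o\}$ the function $r$ is smooth and $\nabla^2r\ge r^{-1}(g-dr\otimes dr)\ge0$. Therefore
\begin{equation}\label{eq:convex}
\Delta r\ge\frac{n-1}{r},\qquad|\nabla^2r|\le\Delta r .
\end{equation}
The Riccati equation $(\Delta r)'+|\nabla^2r|^2=-\Ric_o$ then gives
\begin{equation}\label{eq:riccati}
(\Delta r)'+(\Delta r)^2\ge-\Ric_o .
\end{equation}
Finally, if $\Ric_o\ge-(n-1)k^2$ on a ball about $o$, with $k>0$, the Laplacian comparison theorem states that on this ball
\begin{equation}\label{eq:comparison}
\Delta r\le(n-1)k\coth(kr)\le(n-1)(k+1/r).
\end{equation}

Inequality \eqref{eq:riccati} is the basis of the comparison theorem \cite[Theorem 2.15]{X} used in \cite{MV}. Since constants do not matter to us, a crude barrier is enough.

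\begin{lemma}\label{lem:lower}
Let $M$ be a Cartan-Hadamard manifold such that
\begin{equation}\label{eq:upper}
\Ric_o\le-a\,r^\alpha\qquad\text{on }M\setminus B_{R_0}
\end{equation}
for some $a>0$, $\alpha\ge0$ and $R_0\ge1$. Then there is $c>0$ with $\Delta r\ge cw$ on $M\setminus\{o\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:convex} we can choose $c>0$ so small that $\Delta r>cw$ for $0<r\le R_0$ and $c\alpha/2+c^2<2^{-\alpha}a$. Suppose that along some ray from $o$ there is a first point where $\Delta r=cw$. At that point $r>R_0\ge1$, and $(\Delta r)'\le cw'\le c\alpha w^2/2$ by \eqref{eq:w}. Hence \eqref{eq:upper} and \eqref{eq:riccati} give
\[
2^{-\alpha}a\,w^2\le a\,r^\alpha\le(\Delta r)'+(\Delta r)^2\le(c\alpha/2+c^2)\,w^2,
\]
a contradiction.
\end{proof}

Fix a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ put $\chi_R=\phi(r/R)\in C_0^\infty(M)$. Its derivatives vanish outside $B_{2R}\setminus B_R$, and on this annulus the chain rule and \eqref{eq:convex} give
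\begin{equation}\label{eq:cutoff}
|\nabla\chi_R|\le\frac CR,\qquad|\nabla^2\chi_R|\le\frac CR\,(1+\Delta r).
\end{equation}

\section{A Hardy inequality via the divergence theorem}\label{sec:hardy}

We use the classical vector field method, for which see \cite{Mi} and \cite[Lemma 2.10]{DD}.

\begin{theorem}\label{thm:hardy}
Let $M$ be a Cartan-Hadamard manifold satisfying \eqref{eq:upper}, and let $1\le p<\infty$. Then
\begin{equation}\label{eq:hardy}
\|wf\|_p\le\frac pc\,\|\nabla f\|_p\qquad\forall f\in W^{1,p}(M).
\end{equation}
\end{theorem}

\begin{proof}
Since $w'\ge0$, Lemma \ref{lem:lower} gives $\Div(w^{p-1}\nabla r)\ge w^{p-1}\Delta r\ge cw^p$ away from $o$. Let $f\in C_0^\infty(M)$ and apply the divergence theorem to the Lipschitz field $|f|^pw^{p-1}\nabla r$ on $M\setminus B_\delta$. The boundary term is $O(\delta^{n-1})$. Letting $\delta\to0$ and using H\"older's inequality, we get
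\[
c\int_Mw^p|f|^p\le p\int_M(w|f|)^{p-1}|\nabla f|\le p\,\|wf\|_p^{p-1}\|\nabla f\|_p ,
\]
which is \eqref{eq:hardy}. The general case follows from Fatou's lemma, because $C_0^\infty(M)$ is dense in $W^{1,p}(M)$ (multiply by $\chi_R$ and mollify).
\end{proof}

\begin{corollary}\label{cor:hardy}
Under the same assumptions, every $f\in W^{2,p}(M)$ satisfies
\begin{equation}\label{eq:hardy2}
\|w^2f\|_p\le C\|w\nabla f\|_p<\infty .
\end{equation}
\end{corollary}

\begin{proof}
As $|\nabla|\nabla f||\le|\nabla^2f|$, both $f$ and $|\nabla f|$ lie in $W^{1,p}(M)$. Thus $wf$ and $w|\nabla f|$ are in $L^p$ by \eqref{eq:hardy}. By \eqref{eq:w} and \eqref{eq:hardy},
\[
\|\nabla(wf)\|_p\le\|w\nabla f\|_p+\tfrac\alpha2\|wf\|_p\le C\|w\nabla f\|_p .
\]
So $wf\in W^{1,p}(M)$, and we apply \eqref{eq:hardy} to $wf$.
\end{proof}

\section{Density of test functions in $W^{2,p}$}\label{sec:density}

Part (a) of Theorem \ref{thm:main} is contained in the next statement.

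\begin{theorem}\label{thm:density}
Let $M$ be a Cartan-Hadamard manifold satisfying \eqref{eq:upper}, with $\Ric_o\ge-b\,r^{2\alpha+2}$ outside a compact set. Then $W_0^{2,p}(M)=W^{2,p}(M)$ for $1\le p<\infty$.
\end{theorem}

\begin{proof}
Since $\Ric$ is bounded on compact sets, \eqref{eq:comparison} holds on $B_{2R}$ with $k=CR^{\alpha+1}$, for every $R\ge1$. By \eqref{eq:cutoff}, $|\nabla^2\chi_R|\le CR^\alpha\le Cw^2$ on $B_{2R}\setminus B_R$. For $f\in W^{2,p}(M)$ the Leibniz rule therefore gives
\[
\sum_{j=0}^2|\nabla^j(f-\chi_Rf)|\le C\left(w^2|f|+|\nabla f|+|\nabla^2f|\right)\mathbf 1_{M\setminus B_R}.
\]
The function in parentheses is in $L^p$ by Corollary \ref{cor:hardy}, so $\chi_Rf\to f$ in $W^{2,p}(M)$ as $R\to\infty$. Each $\chi_Rf$ has compact support, and so belongs to $W^{2,p}_0(M)$ by mollification.
\end{proof}

\section{The $L^2$-Calder\'on-Zygmund inequality}\label{sec:CZ}

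We prove part (b) in the following form.

\begin{theorem}\label{thm:CZ}
Let $M$ be a Cartan-Hadamard manifold satisfying \eqref{eq:upper}, with $\Ric\ge-b\,r^\alpha g$ outside a compact set. Then $\|\nabla^2\varphi\|_2\le C\|\Delta\varphi\|_2$ for all $\varphi\in C_0^\infty(M)$.
\end{theorem}

\begin{proof}
On all of $M$ we have $\Ric\ge-Cw^2g$. As in \cite{GP}, we start from the integrated Bochner formula:
\[
\|\nabla^2\varphi\|_2^2=\|\Delta\varphi\|_2^2-\int_M\Ric(\nabla\varphi,\nabla\varphi)\le\|\Delta\varphi\|_2^2+C\|w\nabla\varphi\|_2^2 .
\]
To bound the last term we integrate by parts, and use $|\nabla w^2|\le\alpha w^2$ and \eqref{eq:hardy2}:
\begin{align*}
\|w\nabla\varphi\|_2^2&=-\int_Mw^2\varphi\,\Delta\varphi-\int_M\varphi\,\langle\nabla w^2,\nabla\varphi\rangle\\
&\le\|w^2\varphi\|_2\left(\|\Delta\varphi\|_2+\alpha\|\nabla\varphi\|_2\right)
\le C\|w\nabla\varphi\|_2\left(\|\Delta\varphi\|_2+\|\nabla\varphi\|_2\right).
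\end{align*}
Likewise $\|\nabla\varphi\|_2^2\le\|\varphi\|_2\|\Delta\varphi\|_2\le C\|\nabla\varphi\|_2\|\Delta\varphi\|_2$, by \eqref{eq:hardy} and $w\ge1$. Hence $\|\nabla\varphi\|_2\le C\|\Delta\varphi\|_2$, and then $\|w\nabla\varphi\|_2\le C\|\Delta\varphi\|_2$.
\end{proof}

\section{$L^p$-positivity preservation and the BMS conjecture}\label{sec:pp}

This section uses only the global chart $\exp_o^{-1}$ and the bound $|\nabla\chi_R|\le C/R$. After a change of sign, we have to show that $u\in L^p(M)$ and $\Delta u\ge u$ imply $u\le0$. We first record the effect of a convolution on this inequality. The convergence of $X_\ep$ below is the commutator lemma of K. O. Friedrichs, \cite{F}, whose proof we include. His mollifiers also appear in \cite{K,BMS}, in the proof of Kato's inequality.

\begin{lemma}\label{lem:mollify}
Let $M$ be a Cartan-Hadamard manifold and $1\le p<\infty$. Let $u\in L^p_{\rm loc}(M)$ satisfy $\Delta u\ge u$ in the sense of distributions. Then there are smooth functions $u_\ep,h_\ep$ and smooth vector fields $X_\ep$ such that
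\begin{equation}\label{eq:approx}
\Div(\nabla u_\ep+X_\ep)\ge h_\ep ,
\end{equation}
and $u_\ep\to u$, $h_\ep\to u$, $X_\ep\to0$ in $L^p_{\rm loc}$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Identify $M$ with $\R^n$ by $\exp_o$. Put $\rho=\sqrt{\det g}$ and $A^{ij}=\rho g^{ij}$, and sum over repeated indices. Then $\rho\Div X=\partial_i(\rho X^i)$, and the hypothesis reads
\begin{equation}\label{eq:coord}
\partial_i(A^{ij}\partial_ju)\ge\rho u\qquad\text{in }\mathcal D'(\R^n).
\end{equation}
Let $J\ge0$ be smooth, supported in the unit ball and of integral $1$, and let $J_\ep(x)=\ep^{-n}J(x/\ep)$ for $0<\ep<1$. Define
\[
u_\ep=J_\ep*u,\qquad\rho h_\ep=J_\ep*(\rho u),\qquad\rho X_\ep^i=J_\ep*(A^{ij}\partial_ju)-A^{ij}\partial_ju_\ep .
\]
Convolving \eqref{eq:coord} with $J_\ep$ gives exactly \eqref{eq:approx}, and $u_\ep,h_\ep\to u$ in $L^p_{\rm loc}$. By the definition of the distribution $\partial_ju$,
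\[
\rho X^i_\ep(x)=\int_{\R^n}\frac{\partial}{\partial y_j}\Big[\big(A^{ij}(x)-A^{ij}(y)\big)J_\ep(x-y)\Big]\,u(y)\,dy .
\]
The kernel is a derivative in $y$ of a compactly supported function. Its integral is thus zero, and we may replace $u(y)$ by $u(y)-u(x)$. The kernel vanishes for $|x-y|>\ep$. For $x$ in a compact set $Q$ it is bounded by $C_Q\,\ep^{-n}$, since $A^{ij}$ is smooth. Minkowski's inequality now gives
\[
\|\rho X^i_\ep\|_{L^p(Q,dx)}\le C_Q\sup_{|z|\le\ep}\|u(\cdot+z)-u\|_{L^p(Q,dx)}\longrightarrow0 .\qedhere
\]
\end{proof}

To obtain part (c), we insert in \eqref{eq:approx} the test function of S.-T. Yau's $L^p$-Liouville theorem, \cite{Y}, which is also the one used in \cite{PV,PVV}.

\begin{theorem}\label{thm:pp}
Every Cartan-Hadamard manifold is $L^p$-positivity preserving for $2\le p<\infty$.
\end{theorem}

\begin{proof}
Let $u\in L^p(M)$ with $\Delta u\ge u$, and take $u_\ep,h_\ep,X_\ep$ from Lemma \ref{lem:mollify}. Write $v=(u_\ep)_+$ and $\chi=\chi_R$. Since $p\ge2$, the function $\psi=\chi^2v^{p-1}\ge0$ is Lipschitz with compact support, and $\nabla\psi=0$ almost everywhere on $\{v=0\}$. Multiply \eqref{eq:approx} by $\psi$ and integrate by parts:
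\[
\int_M\chi^2v^{p-1}h_\ep\le-(p-1)\int_{\{v>0\}}v^{p-2}\Big\langle\chi\nabla v+\chi X_\ep,\ \chi\nabla v+\tfrac2{p-1}v\nabla\chi\Big\rangle .
\]
Any three vectors satisfy $-\langle Z+X,Z+Y\rangle\le\frac14|X-Y|^2\le\frac12|X|^2+\frac12|Y|^2$. Taking $Z=\chi\nabla v$ eliminates the gradient of $v$:
\begin{equation}\label{eq:cacc}
\int_M\chi^2v^{p-1}h_\ep\le\frac{p-1}2\int_{\{v>0\}}\chi^2v^{p-2}|X_\ep|^2+\frac2{p-1}\int_Mv^p|\nabla\chi|^2 .
\end{equation}
Let $\ep\to0$ with $R$ fixed. In $L^p(B_{2R})$ we have $v\to u_+$, $h_\ep\to u$ and $X_\ep\to0$. In particular $v^{p-1}\to u_+^{p-1}$ in $L^{p/(p-1)}(B_{2R})$, so the left side of \eqref{eq:cacc} tends to $\int_M\chi^2u_+^p$. By H\"older's inequality and $p\ge2$, the first integral on the right is at most $\|v\|_{L^p(B_{2R})}^{p-2}\|X_\ep\|_{L^p(B_{2R})}^2$, which tends to $0$. Therefore
\[
\int_{B_R}u_+^p\le\frac2{p-1}\int_Mu_+^p\,|\nabla\chi_R|^2\le\frac C{R^2}\,\|u\|_p^p .
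\]
Letting $R\to\infty$ gives $u_+=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rmk:BMS}
The global chart is only a convenience. Let $M$ be any complete manifold and fix $R$. Choose finitely many non-negative $\eta_k\in C_0^\infty(M)$, each supported in a chart, with $\sum_k\eta_k=1$ on $B_{3R}$. Multiplying $\Delta u\ge u$ by $\eta_k$ gives
\[
\Div\big(\nabla(\eta_ku)-2u\nabla\eta_k\big)\ge(\eta_k-\Delta\eta_k)u .
\]
Multiply by $\rho$ and convolve in the $k$-th chart, as in Lemma \ref{lem:mollify}. For small $\ep$ we get $\Div(\nabla u_{k,\ep}+X_{k,\ep})\ge h_{k,\ep}$, where all terms are smooth and compactly supported in the chart, and
\[
u_{k,\ep}\to\eta_ku,\qquad X_{k,\ep}\to-2u\nabla\eta_k,\qquad h_{k,\ep}\to(\eta_k-\Delta\eta_k)u\qquad\text{in }L^p .
\]
Summing over $k$ gives the conclusion of Lemma \ref{lem:mollify} on $B_{3R}$. The proof of Theorem \ref{thm:pp} then applies unchanged, since it only needs $\chi_R$ to be Lipschitz with compact support and $|\nabla\chi_R|\le C/R$. This recovers the theorem of \cite{PV,PVV} on complete manifolds in the range $2\le p<\infty$, and in particular the BMS conjecture.
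\end{remark}

\begin{thebibliography}{99}

\bibitem{BLV} A. Bisterzo, S. Lincastri and G. Veronelli, \emph{$L^p$-Liouville properties and realizations of Schr\"odinger operators on incomplete Riemannian manifolds}, arXiv:2610.29514.

\bibitem{BMS} M. Braverman, O. Milatovic and M. Shubin, \emph{Essential self-adjointness of Schr\"odinger-type operators on manifolds}, Russian Math. Surveys 57 (2002), 641--692.

\bibitem{CD} T. Coulhon and X. T. Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. 56 (2003), 1728--1751.

\bibitem{DD} L. D'Ambrosio and S. Dipierro, \emph{Hardy inequalities on Riemannian manifolds and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 449--475.

\bibitem{F} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.

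\bibitem{G} B. G\"uneysu, \emph{Covariant Schr\"odinger semigroups on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem{GP} B. G\"uneysu and S. Pigola, \emph{The Calder\'on-Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv. Math. 281 (2015), 353--393.

\bibitem{GPSV} B. G\"uneysu, S. Pigola, P. Stollmann and G. Veronelli, \emph{A new notion of subharmonicity on locally smoothing spaces, and a conjecture by Braverman, Milatovic, Shubin}, Math. Ann. (2024).

\bibitem{IRV} D. Impera, M. Rimoldi and G. Veronelli, \emph{Density problems for second order Sobolev spaces and cut-off functions on manifolds with unbounded geometry}, arXiv:1810.02578.

\bibitem{K} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{MV} L. Marini and G. Veronelli, \emph{Some functional properties on Cartan-Hadamard manifolds of very negative curvature}, J. Geom. Anal. 34 (2024), no. 4. Our comparisons refer to the version arXiv:2105.09024v1.

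\bibitem{Mi} E. Mitidieri, \emph{A simple approach to Hardy inequalities}, Math. Notes 67 (2000), 479--486.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Vanishing and finiteness results in geometric analysis}, Birkh\"auser, 2008.

\bibitem{PVV} S. Pigola, D. Valtorta and G. Veronelli, \emph{Approximation, regularity and positivity preservation on Riemannian manifolds}, Nonlinear Anal. (2024); arXiv:2301.05159.

\bibitem{PV} S. Pigola and G. Veronelli, \emph{$L^p$ positivity preserving and a conjecture by M. Braverman, O. Milatovic and M. Shubin}, arXiv:2105.14847.

\bibitem{V} G. Veronelli, \emph{Sobolev functions without compactly supported approximations}, Anal. PDE 15 (2022).

\bibitem{X} Y. Xin, \emph{Geometry of harmonic maps}, Birkh\"auser, 1996.

\bibitem{Y} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

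\end{thebibliography}
\end{document}
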